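# Order-Four Word Languages Are Context-Sensitive: A Proof via Refinement Types for Silent Calls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order grammars model nondeterministic higher-order programs with recursion. Their word languages have been known since 2014 to be context-sensitive up to order three, and a recent construction gives a language of order seven that is not. We settle the first of the remaining orders: every word language of order four, safe or unsafe, is context-sensitive. We also show that, for $n\ge4$, every language of order $n$ is in $(n-3)$-EXPTIME, two exponentials below the bound given by model checking. The proof reads a grammar as a fixed point term in continuation-passing style. Refinement types with admissible predicates remove the calls that merely forward control. The other calls carry a weight bounded by the size of the output, and computations that do not increase this weight have finitely many summaries. Context-sensitivity at orders five and six is not decided here.

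## 1 Introduction

*Higher-order grammars* are simply typed recursive programs with nondeterministic choice. At orders 0, 1 and 2 they generate the regular, context-free and indexed languages, and in general they are equivalent to collapsible pushdown automata [7]. Comparing them with the context-sensitive languages, that is, with nondeterministic linear space, is difficult. A derivation can run for a long time and build very large terms without producing a letter.

Under the syntactic restriction called *safety*, all orders are context-sensitive [6, 8]. Without safety, the question was a well-known open problem (see [13]). Kobayashi, Inaba and Tsukada [9] answered it positively up to order three. A recent preprint [17] gives a 2-EXPTIME-complete language of order seven, which therefore is not context-sensitive. This leaves orders four, five and six.

In this paper, we settle order four and lower the time bound at every higher order. Write $k$-EXPTIME for deterministic time bounded by a tower of $k$ exponentials topped by a polynomial.

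**Theorem 1.1.** *Every word language of order at most four is context-sensitive.*

**Theorem 1.2.** *For $n\ge4$, every word language of order $n$ is in $(n-3)$-EXPTIME.*

Neither theorem assumes safety. The bound previously available for Theorem 1.2 was $(n-1)$-EXPTIME, obtained by model checking against an automaton for the input word [10].

### 1.1 Refinement Types for Silent Calls

Our method resembles the work of Kura and Unno on probabilistic programs [11]. They turn an effectful program into a pure term in continuation-passing style, with values in a lattice of truth values. They then bound its least fixed points by refinement types whose predicates are *admissible*.

For a grammar, the effect is nondeterministic output and the truth values are tree languages. A first-order term is a continuation, and a second-order term is a computation that awaits continuations. Our refinements state that such a term can hand over control without doing any work.

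**Example 1.3 (silent calls).** Consider the start term $R\,(\lambda y.\,y+\mathsf{br}\;b\;y)$, where
$$R=\lambda f.\;f\,a+\mathsf{br}\;c\;(R\,(\lambda x.\,f\,(f\,x))).$$
To produce the tree with frontier $c^jba$, a run calls the innermost continuation $2^j$ times. All but one of these calls return silently. A refinement recording that $f$ can act as the identity lets us skip them. ∎

### 1.2 A Weight for Second-Order Closures

Some computations produce no output and still cannot be skipped. The equation
$$F=\lambda g\,h.\;g\,(\lambda x.\,F\,g\,(\lambda k.\,h\,k+k\,x))+F\,h\,(\lambda k.\,\Omega)+\cdots$$
can move subtrees from one closure to another indefinitely. It is unsafe, since a second-order closure captures the ground variable $x$.

We assign a weight to each use of a closure of order at most two. A closure weighs at least as much as the closures it captures, and the total weight is linear in the output. Where the weight does not grow, the closure acts as a term of height at most three. Replacing long chains of closures by such terms keeps the whole configuration linear in size.

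### 1.3 Summary of Contributions

- We give an order-preserving translation, valid at all orders, that eliminates silent calls of order one and two. Its soundness is a refinement typing with admissible predicates.
- We prove a weight inequality for second-order linear terms and describe its equality case.
- We combine the two to obtain a linear-space algorithm at order four and a faster algorithm at every higher order.

### 1.4 Organization of the Paper

Section 2 defines grammars, runs and traces. Section 3 eliminates silent calls, and Section 4 proves the weight inequality. Section 5 proves the two main theorems. Sections 6 and 7 discuss related work and the remaining orders.

## 2 Grammars as Fixed Point Terms

### 2.1 Syntax

Types have the form $\tau_1\to\cdots\to\tau_k\to o$ with $k\ge0$. The *ground* type $o$ has order 0. Any other type has order one more than the largest order of its $\tau_i$. The terminals are $\mathsf{br}:o\to o\to o$ and finitely many letters of type $o$. Terms are η-long:
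$$N::=\lambda y_1\dots y_k.\,M\qquad M::=A_1+\cdots+A_m\qquad A::=h\,N_1\cdots N_k .$$
The *head* $h$ is a variable, terminal or nonterminal, and it is fully applied. Sums are finite sets, and $\Omega$ is the empty sum. Examples omit η-expansions.

A *grammar* has a closed ground start term and one equation $F=N_F$, with $N_F$ closed, for each nonterminal $F$. Its *order* is the largest order of a nonterminal. In a grammar of order $d\ge1$, all variables and arguments have order below $d$. The usual rule-based format is converted to ours by η-expanding and summing the rules of each nonterminal.

A *word grammar* instead has terminals of type $o\to o$ and one end marker. We pass from words to trees by the following result.

**Theorem 2.1 (Asada and Kobayashi [2]).** *For every word grammar of order $d+1$ there is a grammar of order at most $d$, in the sense above, whose trees have as frontiers exactly the nonempty words of the language.*

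Their construction also uses a special one-node tree for the empty word, which we ignore. A tree with frontier $w$ has $2|w|-1$ nodes.

### 2.2 Denotational Semantics

A *model* $D$ consists of a complete lattice $D_o$ and continuous interpretations of the terminals. Function types denote continuous maps, sums denote joins, and nonterminals denote the least solution of their equations. In the *language model*, $D_o$ consists of all sets of finite trees. The language $L(G)$ is the value of the start term in this model.

A predicate is *admissible* if it holds of $\bot$ and is closed under suprema of chains. An admissible predicate that is preserved by the equations holds of their least solution.

### 2.3 Closures and Runs

A *closure* $N[\eta]$ is a term together with a closure $\eta(x)$ for each of its free variables $x$. It is thus a finite tree labelled by terms, and it has an evident value in each model. Its *size* is its number of nodes.

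A *step* from a ground closure $M[\eta]$ chooses a summand $h\,N_1\cdots N_k$ and forms the closures $c_i=N_i[\eta]$.

- If $h$ is a letter, the step outputs a leaf.
- If $h=\mathsf{br}$, it outputs a binary node and continues with $c_1$ and $c_2$ at the two children.
- Otherwise, let $(\lambda\vec y.M')[\eta']$ be $\eta(h)$ for a variable $h$, or $N_h$ for a nonterminal $h$. The step moves to $M'[\eta',\vec y\mapsto\vec c\,]$.

A *run* is a finite tree of steps. This is Krivine's machine, and we use its standard adequacy property: the value of a ground closure in the language model is the set of trees its runs produce. This is also the language defined by call-by-name rewriting.

### 2.4 Traces

Fix a tree $t$. Write $t_v$ for its subtree at a node $v$, and $\|v\|$ for the number of nodes of $t_v$.

A *linear type* refining $\tau_1\to\cdots\to\tau_k\to o$ has the form $\Theta_1\to\cdots\to\Theta_k\to v$. Here $v$ is a node of $t$, and $\Theta_i$ is a finite list of linear types refining $\tau_i$. The members of these lists are its *parameter types*. A *copy* of a variable is a fresh variable with a linear type refining that of the original. Orders always refer to the underlying simple types.

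A *trace* records which parts of a term a run uses. It is a well-typed λ-term in which every copy occurs exactly once, built as follows.

- A trace of $\lambda\vec y.M$ is $\lambda\bar y_1\dots\bar y_k.\,p$, where $p$ is a trace of a summand of $M$ and $\bar y_i$ lists the copies of $y_i$ free in $p$.
- A trace of $h\,N_1\cdots N_k$ is an *application* $h'\,\bar p_1\cdots\bar p_k$, where $\bar p_i$ is a list of traces of $N_i$. For a variable $h$, the head $h'$ is a copy of $h$. For a nonterminal, it is a trace of $N_h$. For a terminal, it is a node $v$ of $t$ labelled $h$. Such a node has type $v$ if it is a leaf, and type $\langle v_1\rangle\to\langle v_2\rangle\to v$ if its children are $v_1,v_2$.
- A trace of $N[\eta]$ is a trace of $N$ in which every free copy of a variable $x$ has an *attached* trace of $\eta(x)$ of the same type. Substituting the attached traces gives a closed term.

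The *cost* of a trace is its number of applications, including those in attached traces.

Linear β-reduction preserves types and occurrences of terminals, and creates no copies. It terminates in a normal form $p{\downarrow}$. We view $p{\downarrow}$ as a tree whose vertices are its applications, the children of a vertex being the bodies of its arguments. A vertex is *inner* if it has a child. The *height* is the number of vertices on a longest branch. A closed trace of type $v$ has normal form $t_v$.

The *erasure* of a normal trace is obtained by forgetting linear types, identifying the copies in each binding list, and merging every argument list into one abstraction whose body is a sum. A normal trace is a trace of its erasure.

**Lemma 2.2.**

(a) *A ground closure has a run producing $t_v$ if and only if it has a trace of type $v$. Under this correspondence, each application is executed by exactly one step. Every intermediate closure inherits a trace whose copies are among the original ones.*

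(b) *If $p$ is a trace of a term or closure, then in every model the erasure of $p{\downarrow}$ lies below that term or closure. This also holds when some variables of the closure are left unbound.*

*Proof.* (a) The root application of a trace selects a step. If its head is not a terminal, the head supplies a trace $\lambda\bar y_1\dots\bar y_k.\,p$ of the term being called. Attaching the argument traces to the copies $\bar y_i$ gives a trace of the next closure, with cost one less. Every trace of the next closure arises in this way. If the head is $\mathsf{br}$, the two arguments are traces of $c_1$ and $c_2$. Now use induction on the cost in one direction and on the run in the other.

(b) Give a value to every linear term by treating each binding list as one variable and each argument list as a join. By induction, a trace lies below the term or closure it comes from. A β-step replaces each copy by one member of a list whose join was the value of that copy. Hence it cannot increase the value. ∎

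## 3 Eliminating Silent Calls

### 3.1 Trivial Types and Flat Terms

Extend $\|\cdot\|$ to linear types by
$$\|\Theta_1\to\cdots\to\Theta_k\to v\|=\|v\|-\sum_{i}\sum_{\theta\in\Theta_i}\|\theta\|.$$
Each terminal has a type $\theta$ with $\|\theta\|=1$. By induction and linearity, a closed trace of type $\theta$ contains exactly $\|\theta\|$ terminals.

Call a parameter type *inner* if it has parameter types of its own. A linear type $\theta$ of order at most two is *trivial* if $\|\theta\|=0$ and at most one of its parameter types is inner. Ground types are never trivial, while $\langle v\rangle\to v$ always is. A trace is *reduced* if none of its copies has a trivial type.

A closed trace of trivial type has no terminals, and its normal form has at most one inner vertex. Such a vertex must be the root. The erasure of the normal form is therefore a *flat* term:
$$P=\lambda y_1\dots y_k.\;y_l\,M_1\cdots M_r,\qquad M_j=\sum_{i\in I_j}y_i\,\Omega\cdots\Omega. \tag{1}$$
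There are finitely many flat terms of each type. At order one they are the projections.

**Theorem 3.1.** *For every grammar $G$ there is a grammar $G^+$ with the same language and no greater order in which every $t\in L(G)$ has a reduced trace of the start term.*

The proof is completed in Section 3.4. We first add to $G$ a nonterminal for each flat term whose type has order one or two and occurs within the type of a variable. We use the same name for the term and the nonterminal.

### 3.2 Refinements with Ghost Parameters

Let $K$ be the largest arity of a type occurring in $G$. We call the elements of $\mathit{Gh}=\{*,1,\dots,K\}$ *ghosts*. Let $\mathcal F$ be the finite model whose ground lattice is the powerset of $\mathit{Gh}$ and whose terminals are constantly $\emptyset$.

An element of $\mathcal F$ serves as a refinement type for any model $D$. Given an assignment $\xi:\mathit{Gh}\to D_o$, define
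$$\begin{aligned}
b\preceq_\xi X&\iff \xi(\alpha)\le X\text{ for all }\alpha\in b&&\text{at ground type,}\\
b\preceq_\xi d&\iff b\,b'\preceq_\xi d\,d'\text{ whenever }b'\preceq_\xi d'&&\text{at function types.}
\end{aligned}$$
Write $b\preceq d$ if $b\preceq_\xi d$ for every $\xi$. These relations are closed under arbitrary joins in $b$ and are upward closed in $d$.

**Lemma 3.2.**

(a) *If $\beta(x)\preceq\gamma(x)$ for all $x$, then $[\![N]\!]_{\mathcal F}\beta\preceq[\![N]\!]_D\gamma$. In particular, $[\![c]\!]_{\mathcal F}\preceq[\![c]\!]_D$ for every closure $c$.*

(b) *Every ground closure has value $\emptyset$ in $\mathcal F$.*

*Proof.* For (a), fix $\xi$ and use induction on terms. Terminals are covered because $\emptyset$ is related to everything, and sums because of closure under joins. For a nonterminal $F$, the predicate $b\preceq_\xi[\![F]\!]_D$ on $b$ is admissible. The same induction shows that the equations preserve these predicates.

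For (b), repeat the argument with the unary predicate that is "equal to $\emptyset$" at ground type and is preserved by application at function types. ∎

For a flat term $P$ as in (1), define *test arguments* $\chi_1,\dots,\chi_k$ in $\mathcal F$ by
$$\chi_i(\vec B)=\{i\}\;\cup\;\{*\mid i=l\text{ and }I_j\subseteq B_j\text{ for all }j\le r\}.$$
Then $*\in[\![P]\!]_{\mathcal F}\,\vec\chi$. We say that $g$ and $\vec b$ *license* $P$ if
$$*\in g\,(b_1\vee\chi_1)\cdots(b_k\vee\chi_k).$$

**Lemma 3.3.** *If $g$ and $\vec b$ license $P$, and if $g\preceq d$ and $b_i\preceq d_i$ for all $i$, then $[\![P]\!]_D\,\vec d\le d\,\vec d$.*

*Proof.* Choose $\xi(i)=d_i\,\bot\cdots\bot$ and $\xi(*)=[\![P]\!]_D\,\vec d$. We check that $\chi_i\preceq_\xi d_i$.

Suppose $B_j\preceq_\xi X_j$ for all $j$. Monotonicity gives $\xi(i)\le d_i\,\vec X$. If $*\in\chi_i(\vec B)$, then $i=l$ and $X_j\ge\bigvee_{i'\in I_j}\xi(i')$ for each $j$. Hence $d_l\,\vec X\ge\xi(*)$.

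It follows that $b_i\vee\chi_i\preceq_\xi d_i$. Applying $g\preceq_\xi d$ to these arguments gives $\xi(*)\le d\,\vec d$. ∎

### 3.3 The Translation and Its Soundness

An *index* of $\tau_1\to\cdots\to\tau_k\to o$ is a tuple $\vec b$ with $b_i\in\mathcal F_{\tau_i}$, where we require $b_i=\emptyset$ if $\tau_i$ is ground. Each variable and nonterminal $h$ is replaced by a family of versions $h_{\vec b}$, one for each index. Terminals are unchanged.

Accordingly, $\tau^+$ is obtained from $\tau$ by replacing each $\tau_i$ with one argument of type $\tau_i^+$ for each index of $\tau_i$. This preserves order. Types of order at most one have a single index, so $\tau^+=\tau$ when $\tau$ has order at most two.

For an environment $\beta$ in $\mathcal F$, translate each term $N$ to a family $N^\beta$ as follows:
$$\begin{aligned}
(\lambda\vec y.M)^\beta_{\vec b}&=\lambda\vec y^{\,+}.\,M^{\beta[\vec y\mapsto\vec b]},\qquad\qquad
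\Big(\sum_i A_i\Big)^\beta=\sum_i A_i^\beta,\\
(h\,N_1\cdots N_k)^\beta&=h_{\vec b}\,N_1^\beta\cdots N_k^\beta+\sum_P P_{\vec b}\,N_1^\beta\cdots N_k^\beta .
\end{aligned}$$
Here $\vec y^{\,+}$ lists all versions of $\vec y$. In the last clause, $b_i=\emptyset$ if $N_i$ is ground, and $b_i=[\![N_i]\!]_{\mathcal F}\beta$ otherwise. If $h$ is a variable of order one or two, $P$ ranges over the flat terms licensed by $\beta(h)$ and $\vec b$. For other heads that sum is empty. We call the added summands *shortcuts*.

The grammar $G^+$ has the equations $F_{\vec b}=(N_F)^\emptyset_{\vec b}$ and the translated start term.

To state soundness, define a relation $d^+\sqsubseteq d$ between a family $d^+$ and an element $d$ of a model. It holds if, for every index $\vec b$,
$$b_i\preceq e_i\ \text{ and }\ e_i^+\sqsubseteq e_i\ \text{ for all }i\quad\Longrightarrow\quad d^+_{\vec b}\;\vec e^{\,+}\le d\,\vec e. \tag{2}$$
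At ground type this is the order of the lattice. In general, (2) is a dependent refinement type whose result predicate is an upper bound. For fixed $d$, it is therefore admissible in $d^+$.

**Lemma 3.4 (soundness).** *In any model, if $\beta(x)\preceq\gamma(x)$ and $\gamma^+(x)\sqsubseteq\gamma(x)$ for all $x$, then $[\![N^\beta]\!]\gamma^+\sqsubseteq[\![N]\!]\gamma$.*

*Proof.* Assume first that the family assigned to each nonterminal $F$ is $\sqsubseteq[\![F]\!]$, and use induction on $N$. For an abstraction, the premises of (2) extend the hypotheses to the bound variables. Sums are immediate.

For an application, Lemma 3.2(a) gives $b_i\preceq[\![N_i]\!]\gamma$. The induction hypothesis and (2) then bound the main summand by $[\![h\,\vec N]\!]\gamma$. They bound a shortcut by $[\![P\,\vec N]\!]\gamma$, which is at most $[\![h\,\vec N]\!]\gamma$ by Lemma 3.3.

This induction shows that the equations of $G^+$ preserve the assumption on nonterminals. By admissibility, the assumption holds of their least solution. ∎

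### 3.4 Proof of Theorem 3.1

Lemma 3.4 gives $L(G^+)\subseteq L(G)$.

Translate a closure $c=N[\eta]$ to the family $c^+=N^\beta[\eta^+]$, where $\beta(x)=[\![\eta(x)]\!]_{\mathcal F}$. By Lemmas 3.2 and 3.4 and induction on closures, $[\![c^+]\!]\sqsubseteq[\![c]\!]$ in every model.

At each step from a translated ground closure, the index $\vec b$ consists of the $\mathcal F$-values of the argument closures. For ground arguments this uses Lemma 3.2(b). The next closure is therefore again a translated closure. Thus the runs of $G^+$ are the runs of $G$ in which a variable call may be replaced by a licensed shortcut. In particular, $L(G)\subseteq L(G^+)$.

Let $t\in L(G)$. Choose a run of $G^+$ producing $t$ with as few variable calls as possible. By Lemma 2.2(a), these calls correspond to the copies in its trace.

Suppose some copy has a trivial type, and consider the step that calls it. This step executes a summand $x_{\vec b}\,\vec N^\beta$. The variable $x$ is bound to a closure $c$, and the copy has an attached closed trace $q$ of $c^+_{\vec b}$. Let $P$ be the erasure of $q{\downarrow}$, which is flat.

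Work in the model $\mathcal F$, and put $f_i=b_i\vee\chi_i$. Each $b_i$ is the value of a closure, so $b_i\preceq b_i$ by Lemma 3.2(a), and hence $b_i\preceq f_i$. Since $f_i$ is monotone and has order at most one, $f_i\sqsubseteq f_i$. Lemma 2.2(b) and (2) now give
$$*\in[\![P]\!]\,\vec\chi\;\subseteq\;[\![P]\!]\,\vec f\;\subseteq\;[\![c^+_{\vec b}]\!]\,\vec f\;\subseteq\;[\![c]\!]\,\vec f.$$
So $P$ is licensed, and the shortcut $P_{\vec b}\,\vec N^\beta$ is available at this step.

The term $q{\downarrow}$ is a trace of the right-hand side of $P_{\vec b}$, with the same type as $q$. Use it in place of the offending copy and its attachment. The current closure then has a trace of the same type with fewer copies. Continuing the run along that trace produces $t$ with fewer variable calls, a contradiction. ∎

## 4 The Weight Inequality

Let $p$ be a closed linear term of order at most two. Write $T(p)$ for its number of terminals and $I(p)$ for the number of inner vertices of $p{\downarrow}$. Its *weight* is
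$$\omega(p)=T(p)+\max(I(p)-1,\,0).$$
The inner vertices of $p{\downarrow}$ are its occurrences of $\mathsf{br}$ and its inner parameters. Hence $\omega(p)=0$ exactly when the type of $p$ is trivial. A term of ground type $v$ has weight at most $2\|v\|$.

**Lemma 4.1.** *Let $p$ be a linear term of order at most two whose free copies $g_1,\dots,g_j$ have order at most two. Assume that neither the types of the $g_i$ nor their parameter types are trivial. Let $q_i$ be a closed term of the same type as $g_i$, and put $p'=p[\vec q/\vec g]$. Then*
$$\omega(p')\ge\sum_{i=1}^j\omega(q_i).$$
*If $j=1$ and equality holds, then $p{\downarrow}$ has no terminals and has height at most three.*

*Proof.* We may assume that $p$ is normal. Its heads are terminals, its own parameters, the copies $g_i$, and ground copies bound by arguments of the $g_i$. We have
$$T(p')=T(p)+\sum_iT(q_i). \tag{3}$$
Let $a$ be the number of inner vertices of $p$. If $a=0$, then $p$ has one vertex. Either $j=0$, or that vertex is $g_1$ and $p'$ has the same tree as $q_1$. Both claims follow, so assume $a\ge1$.

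Write $a=a_0+m$, where $m$ counts the $g_i$ that have arguments. Then $a_0$ counts the occurrences of $\mathsf{br}$ and the inner parameters of $p$. Let $s$ be the total number of occurrences of $\mathsf{br}$ in the $q_i$, and let $e$ be their total number of inner parameters. Thus
$$I(p')=a_0+s,\qquad \sum_iI(q_i)=s+e.$$

Each of the $e$ inner parameters corresponds to an argument of some $g_i$ in $p$ that binds at least one ground copy. The body of that argument is an inner vertex. Otherwise, linearity would make the argument the identity, whose type $\langle v\rangle\to v$ is trivial. These $e$ bodies are distinct, and none is the root. The root is also inner, so
$$a\ge e+1. \tag{4}$$

If $g_i$ has arguments, then $I(q_i)\ge1$. Otherwise $q_i{\downarrow}$ would consist of a single parameter, and its type would be trivial. Therefore
$$\sum_i\max(I(q_i)-1,0)\le s+e-m.$$
Together with (3) and (4), this gives
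$$\omega(p')-\sum_i\omega(q_i)\;\ge\;T(p)+(a_0+s-1)-(s+e-m)\;=\;T(p)+(a-e-1)\;\ge\;0.$$

Suppose that $j=1$ and equality holds. Then $T(p)=0$ and $a=e+1$. So every inner vertex other than the root is a child of the vertex $g_1$. If $g_1$ is inner, it must be the root, since it is not its own child. All inner vertices thus lie in the first two levels, and the height is at most three. ∎

## 5 Membership Algorithms

### 5.1 Linear Space at Order Four

Let $G^+$ be the grammar given by Theorem 3.1 for a grammar of order at most three. All closures in its runs have order at most two. Let $\mathcal S$ be the finite set consisting of $o$, the types of its variables and arguments, and all their component types.

A *summary* is a term of a type in $\mathcal S$ that satisfies three conditions:

- it contains no terminals or nonterminals;
- it has one free variable, whose type is in $\mathcal S$;
- its applications are nested to depth at most three.

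Since sums are sets, there are finitely many summaries up to renaming.

Put $\Omega_\tau=\lambda\vec y.\Omega$ for $\tau\in\mathcal S$. A *block* is a subterm, of order at most two, of a summary, of some $\Omega_\tau$, of a right-hand side, or of the start term. There are finitely many blocks, and steps preserve the property that all nodes of a closure are labelled by blocks.

We allow two *simplifications* anywhere in a closure.

**(S1)** Replace a subclosure of type $\tau$ by $\Omega_\tau$.

**(S2)** Consider a subclosure $N[\eta]$ with $\eta(x)=N'[\eta']$ and $\eta'(x')=c$. In the language model, define
$$C(g)=[\![N]\!]\big(x\mapsto[\![N']\!](x'\mapsto g)\big),$$
where all other free variables have value $\bot$. If $S$ is a summary with free variable $z$ and $[\![S]\!](z\mapsto g)\le C(g)$ for all $g$, replace the subclosure by $S[z\mapsto c]$.

Neither simplification increases the value or the size of a closure. The side condition of (S2) depends only on $N,x,N',x'$ and $S$. It is therefore a fixed finite table, which can be built into a Turing machine.

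**Lemma 5.1 (compression).** *There is a constant $\kappa$, depending only on $G^+$, with the following property. If a ground closure over blocks has a reduced trace of type $v$, then it simplifies to a closure of size at most $\kappa\|v\|$ that has a reduced trace of type $v$ and no greater cost.*

*Proof.* Each node $c$ of the closure has a family of traces within the given trace. The root has one, and the traces of any other node are those attached to copies in the traces of its parent. Call $c$ *live* if this family is nonempty. Since the whole trace is reduced, every trace in the family has weight at least one. Put
$$\Phi(c)=\sum_{q\text{ a trace of }c}(2\omega(q)-1).$$

Suppose a trace $q$ of $c$ has attachments $q_1,\dots,q_j$. Lemma 4.1 applies, because the relevant parameter types are types of copies in the $q_i$. Consider the difference
$$(2\omega(q)-1)-\sum_i(2\omega(q_i)-1). \tag{5}$$
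It is positive when $j=0$ and at least $j-1$ otherwise. It vanishes only if $j=1$ and $\omega(q)=\omega(q_1)$.

Consequently, $\Phi(c)$ is at least the sum of $\Phi$ over the children of $c$. Call a live node *tight* if equality holds. Call it a *relay* if it is tight and has exactly one live child.

Apply (S1) to every subclosure that is not live. This does not affect the trace.

Next, suppose that a relay $c_1$ has a relay $c_2$ as its live child, and let $c_3$ be the live child of $c_2$. By (5), each trace of $c_1$ has the form $p[q/g]$. Here $q$ is a trace of $c_3$, the term $p$ comes from the two blocks at $c_1$ and $c_2$, its only free copy is $g$, and
$$\omega(p[q/g])=\omega(q).$$
By Lemma 4.1, $p{\downarrow}$ has no terminals and has height at most three.

Merge the erasures of all these normal forms into one term $S$ by summing their bodies. Then $S$ is a summary, and Lemma 2.2(b) gives the side condition of (S2). Apply (S2), using $p{\downarrow}$ with attachment $q$ in place of each old trace. The types are unchanged, and every remaining application is headed by a copy that was already present. The new trace is therefore reduced and has no greater cost.

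Each such use of (S2) removes a node, so we may repeat until no two relays are adjacent. It remains to count the nodes.

- The differences between $\Phi$ at a node and its sum over the children add up to $\Phi(\text{root})<4\|v\|$. So fewer than $4\|v\|$ live nodes are not tight.
- A live node without live children is not tight. Hence fewer than $4\|v\|$ nodes have two or more live children.
- Thus fewer than $8\|v\|$ live nodes are not relays. Each relay has such a node as its live child, so there are also fewer than $8\|v\|$ relays.

Every other node is a leaf $\Omega_\tau$ below a live node. Each node has a bounded number of children, which gives the required bound. ∎

**Proof of Theorem 1.1.** By Theorems 2.1 and 3.1, it suffices to recognise the frontiers of $L(G^+)$ in nondeterministic linear space.

The machine reads its input $w$ from left to right. It stores a stack of ground closures in prefix notation, initially containing only the start term. At any time it may simplify a stored closure, or pop the top closure and perform one step:

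- an output letter must match the next letter of $w$;
- an output $\mathsf{br}$ pushes $c_2$ and then $c_1$;
- any other step pushes the next closure.

It accepts when the stack is empty and $w$ is exhausted. It abandons any computation that exceeds $\kappa'|w|$ cells, for a sufficiently large constant $\kappa'$.

*Soundness.* Let $\mathrm{fr}$ map a tree language to its set of frontiers. If the machine has read $u$ and its stack is $c_1,\dots,c_m$, from top to bottom, then
$$u\cdot\mathrm{fr}([\![c_1]\!])\cdots\mathrm{fr}([\![c_m]\!])\subseteq\mathrm{fr}(L(G^+)).$$
This holds initially, and steps and simplifications preserve it. So every accepted word is a frontier.

*Completeness.* Suppose $t\in L(G^+)$ has frontier $w$. By Theorem 3.1, the start term has a reduced trace for $t$. Perform the steps selected by the trace, and apply Lemma 5.1 to each closure as soon as it is pushed. The total cost decreases at every step and never increases during simplification, so the machine accepts after finitely many steps.

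The stored closures correspond to disjoint subtrees of $t$. After compression, their total size is therefore at most $\kappa(2|w|-1)$. A step enlarges this by at most a constant factor, since it duplicates an environment a bounded number of times. Steps and simplifications can be carried out in space linear in their input, so the space bound is respected. ∎

**Corollary 5.2.** *Every language accepted by a collapsible pushdown automaton of order four is context-sensitive. So is every tree language of order three, over any ranked alphabet, when trees are written in prefix notation.*

*Proof.* The first claim follows from the equivalence of these automata with word grammars of the same order [7]. For the second, replace each terminal $f$ of arity $k$ by a nonterminal of order at most one. This nonterminal joins a letter $f$ and its $k$ arguments, in that order, using $\mathsf{br}$. Frontiers are then prefix notations, and the proof above applies. ∎

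### 5.2 Arbitrary Orders

**Proof of Theorem 1.2.** Put $d=n-1\ge3$. Theorems 2.1 and 3.1 give a grammar $G^+$ of order at most $d$. There are only $2^{O(|w|)}$ binary trees with frontier $w$. It therefore suffices to decide $t\in L(G^+)$ in $(d-2)$-fold exponential time in the number $\ell$ of nodes of $t$.

*Types of order at most three are small.* Take a reduced trace for $t$ and an application in it whose head is a variable or nonterminal of order at most three. When this application is executed, its head and its arguments $q_1,\dots,q_j$ are closed.

Apply Lemma 4.1 with $p$ equal to the head applied to fresh copies $g_1,\dots,g_j$. This gives $\sum_i\omega(q_i)\le2\ell$. Each $q_i$ has the type of a copy in the reduced trace, so its weight is at least one. Hence $j\le2\ell$.

Every non-ground parameter type is again the type of the head of an application. Applying the bound at three levels shows that all types of order at most three in the trace have size $O(\ell^3)$.

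*Deciding typability.* Replace each list in a linear type by the set of its members. Let $\mathcal T$ consist of the resulting types that refine the types of $G^+$ and whose components of order at most three satisfy this size bound. There are $2^{\mathrm{poly}(\ell)}$ such types of order at most three, and each further order costs one exponential. So $|\mathcal T|$ is at most $(d-2)$-fold exponential in a polynomial in $\ell$.

Consider the following intersection typing rules, restricted to $\mathcal T$.

- $\Gamma\vdash\lambda\vec y.M:\vec\Theta\to v$ holds if $\Gamma,\vec y:\vec\Theta\vdash A:v$ for some summand $A$ of $M$.
- $\Gamma\vdash h\,\vec N:v$ holds if $h$ has some type $\vec\Theta\to v$ and $\Gamma\vdash N_i:\theta$ for all $i$ and all $\theta\in\Theta_i$.

Here a variable has the types assigned by $\Gamma$, a terminal has the types of Section 2.4, and a nonterminal has the types derived for its right-hand side.

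Reading $v$ as the predicate "contains $t_v$" shows, by induction on derivations, that the rules are sound in the language model. Conversely, a reduced trace gives a derivation within $\mathcal T$. Thus $t\in L(G^+)$ exactly when the start term has the root of $t$ as a type.

The grammar is fixed, and each set in an environment is an argument set of a type in $\mathcal T$. The number of judgements is therefore polynomial in $|\mathcal T|$. Saturation computes all derivable judgements in time polynomial in $|\mathcal T|$, which is within $(n-3)$-EXPTIME. ∎

## 6 Related Work

### 6.1 Context-Sensitivity of Higher-Order Languages

Inaba and Maneth [8] proved that safe languages are context-sensitive, and Engelfriet, Inaba and Maneth [6] obtained deterministic linear space. Both proofs make intermediate results linear in the output by removing unproductive parts. Safety makes no difference for words at order two [1].

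The closest earlier result is that of Kobayashi, Inaba and Tsukada [9] for tree order two and word order three. We inherit their strategy of transforming the grammar and then bounding intermediate terms. At tree order two, closures denote first-order contexts. At tree order three, they can call continuations repeatedly, in nested positions, with captured subtrees. The shortcuts for second-order calls and Lemma 4.1 handle this additional behaviour.

The order-seven counterexample in [17] shows that Theorem 1.1 cannot extend to all orders. Our proofs do not use it.

### 6.2 Refinement Types and Quantitative Typing

The use of admissible refinements for least fixed points of continuation-passing terms also appears in Kura and Unno [11], who build on Avanzini, Barthe and Dal Lago [3]. Our ghosts adapt the ghost parameters of Unno, Terauchi and Kobayashi [16].

Annotating a term with its values in a finite model is due to Salvati and Walukiewicz [15], who also used Krivine's machine to study recursion schemes [14]. Traces are a form of the linear approximants of Ehrhard and Regnier [5], and measuring runs by their size follows de Carvalho [4]. Parys [12] used intersection types to count the productive events of a term, which is close in spirit to our weight.

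## 7 Conclusions and Future Work

We proved that unsafe word languages of order four are context-sensitive, and that those of order $n\ge4$ lie in $(n-3)$-EXPTIME. Together with [17], this shows that the least order containing a non-context-sensitive language is five, six or seven.

Our compression argument stops at order four. Lemma 4.1 uses the fact that a closed second-order normal form has no binders below its initial abstraction, and this fails for the third-order closures needed at word order five. Determining the exact threshold therefore needs a further idea. It also remains to close the gap in the time bounds, and to decide whether order-four languages lie in NP or in deterministic linear space, as safe languages do.
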